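\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{restated}{Theorem \ref{main}}

\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Counting Dehn fillings of a given volume]{Counting hyperbolic Dehn fillings of a given volume by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon proved that a $1$-cusped hyperbolic $3$-manifold with quadratic cusp shape has only boundedly many Dehn fillings of any one volume. We derive this from the Neumann--Zagier volume formula using only the implicit function theorem and Rolle's theorem. The proof also gives an explicit bound for volumes close to that of the cusped manifold.
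\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
All hyperbolic $3$-manifolds in this paper are orientable, complete and of finite volume. We start from the Dehn filling theorem \cite{Th}.

\begin{theorem}[Thurston]
If $\M$ is a hyperbolic $3$-manifold with one cusp, then its Dehn filling $\M_{p/q}$ is hyperbolic for all but finitely many slopes $p/q$, and $\vol(\M_{p/q})$ tends to $\vol(\M)$ from below as $|p|+|q|\to\infty$.
\end{theorem}

Hence the number $N_{\M}(V)$ of slopes for which $\M_{p/q}$ is hyperbolic of volume $V$ is finite. By J{\o}rgensen and Thurston, so is the number $N(V)$ of all hyperbolic $3$-manifolds of volume $V$. Wielenberg \cite{W} showed that $N(V)$ is unbounded, while Hodgson and Masai \cite{HM} found infinitely many $V$ with $N(V)=1$. Gromov \cite{Gr} asked whether $N$ is locally bounded, and this leads to the following question \cite{HM,J}.

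\begin{question}\label{Q}
Is $N_{\M}$ a bounded function for every $1$-cusped $\M$?
\end{question}

Our purpose is to give a short proof of the following partial answer, which is \cite[Theorem 1.4]{J}.

\begin{theorem}[Jeon]\label{main}
If the cusp shape of a $1$-cusped hyperbolic $3$-manifold $\M$ has degree two over $\mathbb{Q}$, then $\sup_V N_{\M}(V)<\infty$.
\end{theorem}

\subsection{The obstacle}
Let $\tau$ be the cusp shape and put $Q(p,q)=|p+\tau q|^2$. Neumann and Zagier \cite{NZ} showed that
\[
\vol(\M_{p/q})=\vol(\M)-\frac{\pi^2\im\tau}{Q(p,q)}+O\big(Q(p,q)^{-2}\big).
\]
As Hodgson and Masai observed \cite[Proposition 2.2]{HM}, the volume therefore determines $Q(p,q)$ up to a bounded error. For quadratic $\tau$, this confines the fillings of one volume to boundedly many ellipses $Q=\text{const}$. However, such an ellipse can carry arbitrarily many primitive lattice points, and it is the error term that has to tell them apart.

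\subsection{Proof highlights}
In polar coordinates $2\pi i/(p+\tau q)=re^{i\theta}$ the ellipses become the circles $r=\text{const}$. We show that, for some $n\geq 3$,
\[
\vol(\M_{p/q})=\vol(\M)-\tfrac14(\im\tau)\,r^2+r^{n+1}H(r,\theta),
\]
where $H$ is smooth up to $r=0$ and $H(0,\theta)$ is a sine wave with $2n+2$ critical points. On a small circle $H$ has no more critical points than this. By Rolle's theorem, it takes each value there at most $2n+2$ times, and the theorem follows.

Several ingredients come from earlier work. The reduction to ellipses is that of \cite{HM,J}. Hodgson and Masai \cite[\S4]{HM} used the term of order $r^4$ to separate fillings on a common ellipse in one example. Jeon proved that the holonomy function $v(u)$ of Section \ref{back} is not linear, and used its first nonlinear coefficient to show that the volume is not an analytic function of $1/Q$ \cite[Lemmas 2.3 and 1.6]{J}. He then reached Theorem \ref{main} through Weierstrass division and a case analysis of sets in $\mathbb{R}^4$ definable in the o-minimal structure $\mathbb{R}_{an}$.

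The new point is that the same coefficient controls the critical points of the volume on each ellipse, which makes those two steps unnecessary. We also replace the Gelfond--Schneider theorem, used in \cite{J} for the nonlinearity, by the classical linear independence of exponential functions. No result of \cite{J} or \cite{HM} is assumed.

\subsection{Outline of the paper}
Section \ref{back} states the one theorem of hyperbolic geometry that we need and proves the nonlinearity. Section \ref{prelim} constructs $H$ and bounds its level sets on circles. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{remarks} makes the bound explicit.

\section{Background}\label{back}

\subsection{The Neumann--Zagier volume formula}
Fix a $1$-cusped hyperbolic $3$-manifold $\M$ and a suitably oriented meridian--longitude pair. Let $u$ and $v$ be the logarithmic holonomies of these two curves under a small deformation of the complete structure. We say that a statement holds for \emph{almost all} $(p,q)$ if it holds for all but finitely many pairs of coprime integers.

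The following is contained in \cite{NZ}, which builds on \cite{Th}; see in particular Lemmas 4.1 and 4.2 and Theorems 2 and 3 there. A summary is given in \cite[\S\S1--2]{GZ}.

\begin{theorem}[Thurston, Neumann--Zagier]\label{NZ}
On a small disc $U\subset\mathbb{C}$ centered at $0$, the holonomy $v$ is a holomorphic function of $u$ with the following properties.
\begin{enumerate}
\item It is odd: $v(u)=\tau u+c_3u^3+c_5u^5+\cdots$. Here $\tau$ is the cusp shape, and $\im\tau>0$.
\item There is a nonzero polynomial $P$ with $P(e^u,e^{v(u)})=0$ on $U$.
\item For almost all $(p,q)$, the equation
\begin{equation}\label{filling}
pu+qv(u)=2\pi i
\end{equation}
has exactly one solution $u\in U$, the manifold $\M_{p/q}$ is hyperbolic, and
\begin{equation}\label{volume}
\vol(\M_{p/q})=\vol(\M)-\frac{\pi}{2}\,\ell+\frac14\im\int_0^u(v\,du-u\,dv).
\end{equation}
Here $\ell=-\re(p'u+q'v)$ is the length of the core geodesic, $p'$ and $q'$ being any integers with $pq'-qp'=1$.
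\end{enumerate}
\end{theorem}

Part (2) says that the deformations lie on an algebraic curve, that of the $A$-polynomial \cite{CCGLS}.

\subsection{Nonlinearity}

\begin{lemma}\label{nonlinear}
The function $g(u):=v(u)-\tau u$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{NZ}(2) gives a nontrivial relation $\sum_{j,k} a_{jk}e^{(j+k\tau)u}=0$ on $U$. The numbers $j+k\tau$ are distinct because $\tau\notin\mathbb{R}$, and exponential functions with distinct exponents are linearly independent.
\end{proof}

Let $n$ be the order of vanishing of $g$ at $0$. Then $c_n\neq0$, and $n\geq3$ because $g$ is odd and $g'(0)=0$. We write
\begin{equation}\label{gG}
g(u)=u^ng_1(u),\qquad G(u):=\int_0^u g=u^{n+1}G_1(u),
\end{equation}
where $g_1$ and $G_1$ are holomorphic on $U$, with $g_1(0)=c_n$ and $G_1(0)=c_n/(n+1)$.

\section{Preliminary lemmas}\label{prelim}

In this section the cusp shape is arbitrary. To a pair $(p,q)$ we attach
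\[
A=p+\tau q,\qquad z=\frac{2\pi i}{A}=re^{i\theta},\qquad \lambda=\frac{q}{A},
\]
with $r>0$ and $\theta\in S^1=\mathbb{R}/2\pi\mathbb{Z}$. Thus $Q(p,q)=4\pi^2/r^2$, and $r\to0$ as $|p|+|q|\to\infty$. We also have
\begin{equation}\label{rez}
\re z=\frac{2\pi\im A}{|A|^2}=\frac{q\,(\im\tau)\,r^2}{2\pi}.
\end{equation}
After division by $A$, equation \eqref{filling} reads
\begin{equation}\label{filling2}
u+\lambda g(u)=z.
\end{equation}

\subsection{The volume in polar coordinates}

\begin{lemma}\label{polar}
There are $\varepsilon>0$ and a smooth function $H\colon[0,\varepsilon]\times S^1\to\mathbb{R}$ with
\begin{equation}\label{H0}
H(0,\theta)=\frac{\im\big(c_ne^{i(n+1)\theta}\big)}{2(n+1)}
\end{equation}
such that, for almost all $(p,q)$,
\begin{equation}\label{expansion}
\vol(\M_{p/q})=\vol(\M)-\tfrac14(\im\tau)\,r^2+r^{n+1}H(r,\theta).
\end{equation}
\end{lemma}

\begin{proof}
We first rearrange \eqref{volume}. Discarding $\pm(1,0)$, assume $q\neq0$. By \eqref{filling} we have $q\ell=-\re\big(qp'u+q'(2\pi i-pu)\big)=\re u$. So \eqref{filling2} and \eqref{rez} give
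\[
-2\pi\ell=-\frac{2\pi\re z}{q}+\re\frac{2\pi g(u)}{A}=-(\im\tau)\,r^2+\im\big(zg(u)\big).
\]
The linear part of $v$ contributes nothing to the integral in \eqref{volume}, which therefore equals $\int_0^u(g\,du-u\,dg)=2G(u)-ug(u)$. Since $z-u=\lambda g(u)$, we obtain
\begin{equation}\label{exact}
\vol(\M_{p/q})=\vol(\M)-\tfrac14(\im\tau)\,r^2+\tfrac14\im\big(2G(u)+\lambda g(u)^2\big).
\end{equation}

Next we solve for $u$. By \eqref{rez}, the number
\[
\lambda=\frac{qz}{2\pi i}=\frac{e^{i\theta}\cos\theta}{i\im\tau}
\]
is a smooth function of $\theta$ alone. With $u=rw$, equation \eqref{filling2} becomes
\[
w+\lambda(\theta)\,r^{n-1}w^ng_1(rw)=e^{i\theta}.
\]
Regard $r$ and $\theta$ as free real variables. At $r=0$ the solution is $w=e^{i\theta}$, and the derivative of the left side with respect to $w$ is $1$. The implicit function theorem and the compactness of $S^1$ give a smooth solution $w=w(r,\theta)$ on some $[0,\varepsilon]\times S^1$, with $w(0,\theta)=e^{i\theta}$ and $rw\in U$. By the uniqueness in Theorem \ref{NZ}(3), the solution of \eqref{filling} is $u=rw(r,\theta)$ for almost all $(p,q)$. Substituting this in \eqref{exact} and using \eqref{gG}, we get \eqref{expansion} with
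\[
H(r,\theta)=\tfrac14\im\Big(2w^{n+1}G_1(rw)+\lambda(\theta)\,r^{n-1}w^{2n}g_1(rw)^2\Big).
\]
This function is smooth, and setting $r=0$ gives \eqref{H0}.
\end{proof}

\subsection{The volume along one ellipse}

\begin{lemma}\label{rolle}
For all sufficiently small $r$, the function $h_r=H(r,\cdot)$ takes each value at most $2n+2$ times on $S^1$.
\end{lemma}

\begin{proof}
By \eqref{H0}, $h_0$ is a nonzero multiple of $\sin\big((n+1)\theta+\arg c_n\big)$. So $h_0'$ has exactly $2n+2$ zeros, all simple. Surround them by disjoint closed arcs on which $h_0''\neq0$. Then $h_0'\neq0$ on the closure $K$ of the complement of these arcs.

As $r\to0$, we have $h_r'\to h_0'$ and $h_r''\to h_0''$ uniformly. Hence, for small $r$, the function $h_r'$ has no zero on $K$ and is strictly monotone on each arc, so it has at most $2n+2$ zeros. If $h_r$ takes the same value at $k\geq2$ points, these cut $S^1$ into $k$ open arcs, each of which contains a zero of $h_r'$ by Rolle's theorem. Thus $k\leq 2n+2$.
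\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{restated}
If the cusp shape of a $1$-cusped hyperbolic $3$-manifold $\M$ has degree two over $\mathbb{Q}$, then $\sup_V N_{\M}(V)<\infty$.
\end{restated}

\begin{proof}
As $\tau$ is quadratic and not real, $\tau+\bar\tau$ and $\tau\bar\tau$ are rational. So there is an integer $D\geq1$ such that $DQ$ has integer coefficients.

Since $H$ is bounded and $n\geq3$, formula \eqref{expansion} gives, for almost all $(p,q)$,
\begin{equation}\label{window}
\begin{aligned}
\frac{\pi^2\im\tau}{\vol(\M)-\vol(\M_{p/q})}
&=\frac{4\pi^2}{r^2}\Big(1-\frac{4r^{n-1}H}{\im\tau}\Big)^{-1}\\
&=Q(p,q)+\frac{16\pi^2}{\im\tau}\,r^{n-3}H(r,\theta)+O(r^2).
\end{aligned}
\end{equation}
Hence there are a constant $C$ and a finite set $E$ of slopes such that, whenever $p/q\notin E$, formula \eqref{expansion} holds, $r$ is small enough for Lemma \ref{rolle}, and the left side of \eqref{window} differs from $Q(p,q)$ by at most $C$.

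Fix $V$, and consider the coprime pairs $(p,q)$ with $p/q\notin E$ and $\vol(\M_{p/q})=V$. The integers $DQ(p,q)$ all lie in one interval of length $2CD$, so there are at most $\lfloor 2CD\rfloor+1$ possibilities for $r=2\pi/\sqrt{Q(p,q)}$. Given $r$, formula \eqref{expansion} determines $H(r,\theta)$, so Lemma \ref{rolle} leaves at most $2n+2$ possibilities for $\theta$. Finally, $(r,\theta)$ determines $p+\tau q$ and hence $(p,q)$. Each slope comes from two pairs $\pm(p,q)$, and therefore
\[
N_{\M}(V)\leq |E|+(n+1)\big(\lfloor 2CD\rfloor+1\big).
\]
The right side does not depend on $V$.
\end{proof}

\section{Remarks}\label{remarks}

Near the only accumulation point of the volumes, the constants in the proof can be read off from $v(u)$.

\begin{corollary}\label{explicit}
Let $\M$ have quadratic cusp shape $\tau$, and let $n$ and $D$ be as above. For all $V<\vol(\M)$ sufficiently close to $\vol(\M)$,
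\[
N_{\M}(V)\leq(n+1)\left(\left\lfloor\frac{4\pi^2D\,|c_3|}{\im\tau}\right\rfloor+1\right).
\]
\end{corollary}

\begin{proof}
As $r\to0$, the function $r^{n-3}H(r,\theta)$ tends uniformly to $\frac18\im(c_3e^{4i\theta})$. This follows from \eqref{H0} if $n=3$, and from $c_3=0$ if $n>3$. By \eqref{window}, after enlarging $E$ we may take for $C$ any number greater than $C_0=2\pi^2|c_3|/\im\tau$. Choose it so that $\lfloor 2CD\rfloor=\lfloor 2C_0D\rfloor$. The slopes in $E$ give only finitely many volumes, so they contribute nothing when $V<\vol(\M)$ is close enough to $\vol(\M)$.
\end{proof}

We do not expect this bound to be sharp: a conjecture of Jeon and Oh \cite{JO} would replace it by $6$.

The hypothesis on $\tau$ was used only to bound the number of values of $Q$ in an interval of fixed length. For an arbitrary cusp shape, Lemmas \ref{polar} and \ref{rolle} still show that, outside a finite set, at most $n+1$ slopes share both their volume and their value of $Q$. This does not settle Question \ref{Q} for non-quadratic $\tau$. In that case Jeon and Oh \cite{JO} have proved that $N_{\M}(\vol(\M_{p/q}))$ grows more slowly than any positive power of $|p|+|q|$.

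\end{document}
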